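\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting the matchings of a matchable number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A number $n$ is matchable if its $N=\tau(n)$ divisors can be paired with $1,2,\dots,N$ in coprime pairs. We count these pairings. For every $n$, and with any arithmetic progression in place of $1,2,\dots,N$, the count is $N!$ times a product of local probabilities, up to a factor whose logarithm has size at most $N^{(\log 2+o(1))/\log\log N}$. The constant $\log 2$ is best possible. For all squarefree numbers, and for almost all matchable numbers, we prove an asymptotic formula with relative error $O(N^{-1+\eps})$.
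\end{abstract}

\maketitle

\section{Introduction}

A coprime matching between two finite sets of integers is a bijection in which each number is relatively prime to its partner. The number of such matchings is the permanent of the $0$--$1$ matrix that records which pairs are coprime.

For intervals, existence was settled long before counting began. Pomerance and Selfridge \cite{PS} matched $\{1,\dots,n\}$ with an arbitrary interval of length $n$. The matchings of $\{1,\dots,n\}$ with itself were then counted with increasing precision by Pomerance \cite{P}, McNew \cite{M}, and Sah and Sawhney \cite{SS}. The last of these papers shows that there are $n!\,(c+o(1))^n$ of them, where $c$ is a product over the primes.

Recam\'an \cite{Re} asked when the set $D(n)$ of divisors of $n$ has a coprime matching with $[1,N]=\{1,\dots,N\}$, where $N=\tau(n)$. Such $n$ are called \emph{matchable}. McNew and Pomerance \cite{MP} proved that all squarefree numbers are matchable. They also showed that, apart from a set of density $0$, the matchable numbers are the \emph{M-numbers}, those with no divisor $p^p$, $p$ prime. Thus the matchable numbers have density $\prod_p(1-p^{-p})$.

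Alekseyev and Beyer de Ryke \cite{AB} have since settled the existence problem. Let $I$ be an arithmetic progression of $N$ distinct integers, and let $C(n,I)$ be the number of coprime matchings between $D(n)$ and $I$. Write $n=\prod p^{a_p}$, let $N_p$ be the number of multiples of $p$ in $I$, and put
\[
\pi_p=\binom{N/(a_p+1)}{N_p}\Big/\binom{N}{N_p}.
\]
This is the probability that a random bijection never pairs two multiples of $p$. In this notation, \cite[Theorem 1.1]{AB} states that
\begin{equation}\label{eq:AB}
C(n,I)>0\quad\text{if and only if}\quad \pi_p>0\text{ for every prime }p\mid n.
\end{equation}
The proof rests on the nonvanishing of a Vandermonde determinant, and it does not estimate $C(n,I)$.

In this paper we show that the numbers $\pi_p$ govern the size of $C(n,I)$ as well. By Theorem \ref{th:all}, for every $n$ and every $I$,
\[
C(n,I)=e^{E}\,N!\prod_{p\mid n}\pi_p,\qquad |E|\le N^{(\log 2+o(1))/\log\log N},
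\]
as $N\to\infty$. The constant $\log 2$ cannot be lowered, as is shown by the numbers $M_y=\prod_{p\le y}p^{p-1}$ of \cite{MP}.

When the exponents $a_p$ are not too large, we evaluate $e^E$ asymptotically. For example, every squarefree $n$ satisfies
\begin{equation}\label{eq:sqfree}
C(n,[1,N])=\bigl(1+O_\eps(N^{-1+\eps})\bigr)\,N!
\prod_{p\mid n}\frac{\binom{N/2}{\lfloor N/p\rfloor}}{\binom{N}{\lfloor N/p\rfloor}}
\prod_{\substack{s\mid n\\ \omega(s)\ge2}}\Bigl(1-\frac1{\varphi(s)}\Bigr)^{-1/2},
\end{equation}
where $\omega(s)$ counts the primes dividing $s$. Theorem \ref{th:asymp} gives a formula of this kind for all M-numbers with exponents at most $(\log N)^\gamma$, for any fixed $\gamma<1$. This covers almost all matchable numbers. The range is essentially optimal, since the formula can fail for exponents of size $(1+o(1))\log N$. The proof of Theorem \ref{th:all} uses \eqref{eq:AB}, but that of Theorem \ref{th:asymp} does not.

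As in \cite{SS}, the main term comes from treating the primes independently. The last product in \eqref{eq:sqfree} comes from McCullagh's determinantal approximation to a permanent \cite{Mc}; see also \cite{DW}. Our matrices do not satisfy the hypotheses of those papers, so we prove the variant that we need.

\section{Preliminary results}

Throughout, $N$ is large and $k=\omega(n)\le\log N/\log2$. As the $i$-th prime exceeds $i$, we have $\prod_{p\mid n}p/(p-1)\le k+1$. For squarefree $s\mid n$ put
\[
a(s)=\prod_{p\mid s}a_p,\qquad w(s)=\prod_{p\mid s}(a_p+1)=\sum_{t\mid s}a(t),\qquad \rho(s)=\frac{a(s)}{\varphi(s)}.
\]

If some $\pi_p$ vanishes then $C(n,I)=0$, so we assume that every $\pi_p$ is positive. A prime $p\mid n$ that divides the common difference of $I$ then divides no term of $I$, and has $\pi_p=1$. Let $P$ be the product of the other primes dividing $n$. For $s\mid P$, the number of multiples of $s$ in $I$ is $\lfloor N/s\rfloor$ or $\lceil N/s\rceil$.

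Extending a term from \cite{MP}, call $p\mid P$ \emph{tight} if $a_p\ge p-1$, and let $r$ be the product of the tight primes. For tight $p$ we have $N_p\ge\lfloor N/p\rfloor\ge N/(a_p+1)\ge N_p$, so
\begin{equation}\label{eq:tight}
N_p=\lfloor N/p\rfloor=N/(a_p+1).
\end{equation}
In a coprime matching, the multiples of $p$ in $I$ therefore use up all divisors coprime to $p$. It follows that for each $h\mid r$, a coprime matching pairs
\[
X_h=\{x\in I:(x,r)=r/h\}\quad\text{with}\quad Y_h=\{d\in D(n):(d,r)=h\}.
\]
Both sets have size $L_h:=a(h)N/w(r)$. This is clear for $Y_h$. For $X_h$ it follows from the Chinese remainder theorem when $n$ is an M-number, and from \eqref{eq:AB} in general.

\begin{definition}
A \emph{block} is a triple $(X,Y,q)$, together with a number $\Theta$, of one of two kinds:
\begin{enumerate}
\item[(a)] $(X_h,Y_h,P/r)$ for some $h\mid r$, with $\Theta=(k+1)2^{\omega(h)}$;
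\item[(b)] $(I,D(n),p)$ for some prime $p\mid P/r$, with $\Theta=1$.
\end{enumerate}
For a block we write
\[
L=|X|=|Y|,\qquad \xi=\frac{\Theta^2w(q)}{L},\qquad T=\prod_{p\mid q}(1+\rho(p)).
\]
\end{definition}

In kind (a) we have $L/w(q)\ge a(h)\ge\varphi(h)$, so
\begin{equation}\label{eq:xi}
\xi\le(k+1)^2\prod_{p\mid h}\frac4{p-1}\le8(k+1)^2.
\end{equation}
In kind (b) we have $\xi\le1$.

\begin{lemma}\label{lem:count}
In any block, for each $s\mid q$, the number of multiples of $s$ in $X$ is within $\Theta$ of $L/s$.
\end{lemma}
\begin{proof}
Only kind (a) needs an argument. For $g\mid r$, \eqref{eq:tight} gives
\[
0\le\frac Ng-\frac N{w(g)}\le\sum_{p\mid g}\Bigl(\frac Np-\frac N{a_p+1}\Bigr)\le k.
\]
So the number of multiples of $gs$ in $I$ is within $k+1$ of $N/(w(g)s)$. Take $g=tr/h$, multiply by $\mu(t)$, and sum over $t\mid h$.
\end{proof}

We now put weights on the coprime pairs. For $p\mid P/r$ and integers $x,d$, let
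\[
c_p(x)=p\,1_{p\mid x}-1,\qquad \chi_p(d)=(a_p+1)1_{p\nmid d}-1,
\]
and
\[
K_p(x,d)=1+\frac{c_p(x)\chi_p(d)}{p-1}=
\begin{cases}
0,&p\mid x,\ p\mid d,\\
a_p+1,&p\mid x,\ p\nmid d,\\
p/(p-1),&p\nmid x,\ p\mid d,\\
1-\rho(p),&p\nmid x,\ p\nmid d.
\end{cases}
\]
Since $p$ is not tight, the nonzero values lie between $1/(a_p+1)$ and $a_p+1$. Write $c_s=\prod_{p\mid s}c_p$ and $\chi_s=\prod_{p\mid s}\chi_p$. Given a block, put
\[
K(x,d)=\prod_{p\mid q}K_p(x,d)=\sum_{s\mid q}\frac{c_s(x)\chi_s(d)}{\varphi(s)},\qquad B(x,d)=\frac{K(x,d)}L.
\]
These depend only on $(x,q)$ and $(d,q)$, and
\begin{equation}\label{eq:Kmax}
0\le K(x,d)\le(k+1)\,w((x,q)).
\end{equation}

For a uniformly random $d\in Y$, the exponents in $d$ of the primes $p\mid q$ are independent and uniform. Each $\chi_p$ has mean $0$, mean square $a_p$, and mean absolute value at most $2$. Hence the $\chi_s$ are orthogonal on $Y$, and the $X\times Y$ matrix $B$ has row sums $1$. Its nonzero entries are at least $N^{-2}$. Let
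\[
Z=\frac{\per K}{L!}=\frac{L^L}{L!}\per B,
\]
and write $Z_h$ and $Z^{(p)}$ for the values of $Z$ in kinds (a) and (b).

\begin{proposition}\label{prop:identity}
We have
\[
C(n,I)=\prod_{h\mid r}L_h!\,Z_h\prod_{p\mid P/r}\frac{\pi_p}{Z^{(p)}}.
\]
\end{proposition}
\begin{proof}
Let $p\mid P/r$, and suppose a bijection $\psi\colon I\to D(n)$ never pairs two multiples of $p$. The last three cases in the definition of $K_p$ then occur $N_p$, $Na_p/(a_p+1)$ and $N/(a_p+1)-N_p$ times. So $\prod_xK_p(x,\psi(x))$ is a positive number $W_p$ that does not depend on $\psi$. For any other bijection the product is $0$. Thus $Z^{(p)}=\pi_pW_p$.

The coprime matchings are exactly the unions of bijections $X_h\to Y_h$ in which no pair shares a prime factor of $P/r$. Hence $\prod_hL_h!\,Z_h=C(n,I)\prod_{p\mid P/r}W_p$.
\end{proof}

Recall that $e(m/e)^m\le m!\le em(m/e)^m$ for $m\ge1$. The numbers $L_h/N$ form a product distribution with one factor for each tight prime $p$, and by \eqref{eq:tight} this factor has entropy $(-\log\pi_p+O(\log N))/N$. Since entropy is additive,
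\begin{equation}\label{eq:stirling}
\log\frac{\prod_{h\mid r}L_h!}{N!\prod_{p\mid r}\pi_p}
=\sum_{h\mid r}\log\frac{L_h!}{(L_h/e)^{L_h}}+O(\log^2N),
\end{equation}
and each summand lies between $1$ and $\log(eN)$.

\begin{lemma}\label{lem:T}
In any block,
\[
\sum_{x\in X}\max_{d\in Y}B(x,d)\le9(k+1)^3T.
\]
Further, if $0<\kappa\le1$, $y=2^{1/\kappa}$ and $s\mid q$, then $\prod_{p\mid s}(1+\rho(p))\le2^yw(s)^\kappa$. In particular, $T\le N^{o(1)}$.
\end{lemma}
\begin{proof}
By \eqref{eq:Kmax} and Lemma \ref{lem:count}, the sum is at most
\[
(k+1)\sum_{s\mid q}a(s)\Bigl(\frac1s+\frac\Theta L\Bigr)\le(k+1)(T+\xi).
\]
If $p>y$, the inequality $1+a/(p-1)\le(a+1)^\kappa$ holds at $a=0$ and at $a=p-1$. By concavity it holds at $a=a_p$. Each prime $p\le y$ contributes a factor of at most $2$.
\end{proof}

It remains to estimate $Z$. In Section \ref{S:all} we bound $|\log Z|$ for every block, by adjusting $B$ until it is nearly doubly stochastic and then completing nearly perfect matchings. In Section \ref{S:small} we evaluate $Z$ when the exponents are small. Section \ref{S:sharp} shows that both results are sharp.

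\section{Numbers with arbitrary exponents}\label{S:all}

\begin{theorem}\label{th:all}
For each $\eps>0$ there is an $N_0$ with the following property. If $N=\tau(n)\ge N_0$ and $I$ is any arithmetic progression of length $N$, then
\[
C(n,I)=e^E\,N!\prod_{p\mid n}\pi_p
\]
for some real $E$ with $|E|\le N^{(\log2+\eps)/\log\log N}$.
\end{theorem}

We use two classical bounds. Br\`egman's theorem \cite{Br} says that a square $0$--$1$ matrix with positive row sums $m_x$ has permanent at most $\prod_x(m_x!)^{1/m_x}$. Next, if $B$ is a nonnegative matrix of order $L$, and $Q$ is doubly stochastic and vanishes wherever $B$ does, then
\begin{equation}\label{eq:vdW}
\log\per B\ge-L-\sum_{x,d}Q(x,d)\log\frac{Q(x,d)}{B(x,d)}.
\end{equation}
Indeed, for doubly stochastic $B$ the sum is nonnegative by Jensen's inequality, while $\per B\ge L!/L^L$ by the theorem of Egorychev \cite{E} and Falikman \cite{F}. Scaling a row or column of $B$ changes both sides equally, and every positive matrix can be scaled to a doubly stochastic one \cite{Si}. The general case follows by continuity.

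In the next lemma, the upper bound extends Br\`egman's theorem by convexity, as in Soules \cite{So}. The lower bound uses the layers of alternating paths of Hopcroft and Karp \cite{HK}. Sums of quotients by $B$ are taken over the support of $B$.

\begin{lemma}\label{lem:near}
Let $B$ be a nonnegative matrix of order $L\le N$ with row sums $1$, nonzero entries at least $N^{-2}$, and $\per B>0$. Put $H=\sum_x\max_dB(x,d)$. Suppose that $Q$ has row sums $1$, that $|Q-B|\le B/2$ entrywise, and that
\[
\sum_d\Bigl|\sum_xQ(x,d)-1\Bigr|\le\Delta,\qquad \sum_{x,d}\frac{(Q(x,d)-B(x,d))^2}{B(x,d)}\le\Delta
\]
for an integer $\Delta\ge1$. Then $\log\per B=-L+O(H\Delta\log^2N)$.
\end{lemma}
\begin{proof}
Note that $H\ge1$. Let $m_x=\lfloor1/\max_dB(x,d)\rfloor$. Row $x$ is a convex combination of vectors with $m_x$ entries $1/m_x$ and all other entries $0$. By multilinearity and Br\`egman's theorem,
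\[
\per B\le\prod_x\frac{(m_x!)^{1/m_x}}{m_x}\le e^{-L}\prod_x(eN)^{1/m_x}\le e^{-L}(eN)^{2H}.
\]

For the lower bound we consider matchings in the support of $B$. The weight of a matching is the product of its entries.

\emph{Nearly perfect matchings.} Scale down the columns of $Q$ to get a matrix $Q'$ with row and column sums at most $1$ and total sum $L-m$, for an integer $m$ with $0\le m\le\min(\Delta,L)$. Using $Q\ge B/2$ and then $\log t\le t-1$, we find
\[
\sum Q'\log\frac{Q'}B\le\sum Q'\log\frac QB\le m+\sum Q\log\frac QB\le m+\sum\frac{(Q-B)^2}B\le2\Delta.
\]
Add $m$ rows and $m$ columns to $Q'$, with zeros in the $m\times m$ corner, dividing the deficit of each old row and column equally among its new entries. The result is doubly stochastic. Enlarge $B$ likewise, with zeros in the corner and ones in the other new positions. The permanent of the enlarged $B$ is $m!^2$ times the total weight of the matchings of size $L-m$. So by \eqref{eq:vdW}, this total weight is at least
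\begin{equation}\label{eq:partial}
\exp(-L-O(\Delta\log N)).
\end{equation}

\emph{Short augmenting paths.} Take any matching whose set $U_0$ of unmatched rows has size $f\ge1$. Let $V_i$ be the set of neighbors of $U_i$. If all columns of $V_i$ are matched, let $U_{i+1}$ consist of their partners together with $U_0$. These sets increase with $i$. Since $\per B>0$, Hall's condition holds, so
\[
|U_{i+1}|=|V_i|+f\ge|U_i|+f.
\]
Thus there is a first $\ell$ for which $V_\ell$ contains an unmatched column, and there is an augmenting path with at most $2\ell+1$ edges.

Let $g=\lceil2\Delta/f\rceil+\lceil\log N/\log 2\rceil+2$, and suppose that $i+g\le\ell$. For $i<j\le i+g$ put $D_j=|U_j|-|U_{i+1}|$, so that $(j-i-1)f\le D_j\le N$. A positive integer that stays at most $N$ can double at most $\log N/\log 2$ times. Hence some $j$ with $i<j<i+g$ has $D_j\ge2\Delta$ and $D_{j+1}\le2D_j$.

The rows of $U_j$ have total $Q$-mass $|U_j|$, all of it in the columns $V_j$. The columns $V_i$ receive at most $|V_i|+\Delta\le|U_{i+1}|+\Delta$. So the $D_{j+1}$ columns of $V_j\setminus V_i$ receive at least $D_j-\Delta$ from $U_j$, and none of this comes from $U_i$. Therefore
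\[
\sum_{x\in U_{i+g}\setminus U_i}\max_dQ(x,d)\ge\frac{D_j-\Delta}{D_{j+1}}\ge\frac14.
\]
The same sum over all rows is at most $3H/2$. Taking $i=0,g,2g,\dots$, we get
\[
\ell<(6H+1)g\ll H(\Delta/f+\log N).
\]

\emph{Completion.} Apply this with $f=m,m-1,\dots,1$. It shows that every matching of size $L-m$ differs from some perfect matching in at most $F$ edges, where $F\ll H\Delta\log N$. Its weight is at most $N^{2F}$ times that of the perfect matching, and each perfect matching arises at most $(N^2+1)^F$ times. The lower bound now follows from \eqref{eq:partial}.
\end{proof}

In the rest of this section, $U\lesssim V$ means $U\le V\exp(O(\sqrt{\log N}))$, with an absolute implied constant.

\begin{proposition}\label{prop:rough}
For a block with $q>1$, let $w^*=\max_{p\mid q}(a_p+1)$. Then
\[
|\log Z|\lesssim T\bigl(1+\min(\Theta,w^*\xi)\bigr).
\]
\end{proposition}
\begin{proof}
We have $\per B>0$ by \eqref{eq:AB}, $H\lesssim T$ by Lemma \ref{lem:T}, and $\log Z=\log\per B+L+O(\log N)$. So it suffices to find $Q$ as in Lemma \ref{lem:near} with $\Delta\lesssim1+\min(\Theta,w^*\xi)$.

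For any integer $d$, put
\[
\delta(d)=\sum_{x\in X}B(x,d)-1=\sum_{s\mid q,\ s>1}e_s\chi_s(d),\qquad\text{where}\quad e_s=\frac1{L\varphi(s)}\sum_{x\in X}c_s(x).
\]
Since $c_s(x)=\sum_{t\mid(s,x)}\mu(s/t)t$, Lemma \ref{lem:count} gives, for $s>1$,
\[
|e_s|\le\frac\Theta L\prod_{p\mid s}\frac{p+1}{p-1}\le(k+1)^2\frac\Theta L.
\]
By orthogonality,
\[
S:=\sum_{d\in Y}\delta(d)^2=L\sum_{s\mid q,\ s>1}e_s^2\,a(s)\le(k+1)^4\xi.
\]

List the primes of $q$ as $p_1,p_2,\dots$ so that $w_i:=a_{p_i}+1$ is nonincreasing. We have the orthogonal decomposition
\[
\delta=\sum_i\chi_{p_i}g_i,\qquad g_i=\sum_{s\mid p_1\cdots p_{i-1}}e_{sp_i}\chi_s,
\]
and so
\begin{equation}\label{eq:g}
a_{p_i}\sum_{d\in Y}g_i(d)^2\le S,\qquad \sum_{d\in Y}|g_i(d)|\le(k+1)^23^i\Theta.
\end{equation}
We cancel most of the $i$-th term by moving mass between columns that differ only in the exponent of $p_i$.

Fix $i$ and write $p=p_i$. Call $d\in Y$ \emph{good} if
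\[
\delta(pd)\ge-\tfrac12\quad\text{and}\quad 8ka_pw_i|g_i(d)|\le1,
\]
and \emph{bad} otherwise. Neither condition involves the exponent of $p$ in $d$. Put
\[
R_i(x,d)=\chi_p(d)g_i(d)\frac{B(x,pd)}{1+\delta(pd)}
\]
for good $d$, and $R_i(x,d)=0$ for bad $d$. The rows of $R_i$ sum to $0$, since $\chi_p$ has mean $0$ and is independent of the other factors. A good column has constant sign and sums to $\chi_p(d)g_i(d)$. Also $B(x,pd)\le2w_iB(x,d)$, so for good $d$,
\begin{equation}\label{eq:R}
|R_i(x,d)|\le4a_pw_i|g_i(d)|\,B(x,d)\le\frac{B(x,d)}{2k}.
\end{equation}

Using \eqref{eq:R} and averaging $|\chi_p|$ over the exponent of $p$, we get
\[
\Delta_i:=\sum_{x,d}\frac{R_i(x,d)^2}{B(x,d)}+\sum_{d\text{ bad}}|\chi_p(d)g_i(d)|
\le8a_pw_i\sum_{d\text{ good}}g_i(d)^2+2\sum_{d\text{ bad}}|g_i(d)|.
\]
The right side is at most $2\sum_d|g_i(d)|$. We claim it is also $O(kw_iS)$. By \eqref{eq:g}, this holds for the contribution of the good $d$ and of the $d$ that fail the second condition. At least half of the $d$ that fail the first condition are multiples of $p$, and these have $\delta(d)<-1/2$. So at most $8S$ values of $d$ fail the first condition, and by the Cauchy--Schwarz inequality they contribute $O(S)$. This proves the claim, and hence
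\[
\Delta_i\lesssim\min(3^i\Theta,\,w_i\xi).
\]
If $i\le\sqrt{\log N}$, this is $\lesssim\min(\Theta,w^*\xi)$. Otherwise $w_i\le N^{1/i}\le\exp(\sqrt{\log N})$, and $\Delta_i\lesssim1$ because $\xi\le8(k+1)^2$.

Take $Q=B-\sum_iR_i$. It has row sums $1$, and $|Q-B|\le B/2$ by \eqref{eq:R}. Its column sums differ from $1$ by at most $\sum_i\Delta_i$ in total, and $\sum(Q-B)^2/B\le k\sum_i\Delta_i$. This is what we required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
As before, we may assume every $\pi_p>0$. Let $\kappa=(\log2+\eps/2)/\log\log N$ and $y=2^{1/\kappa}$, so that $y+\sqrt{\log N}=o(\kappa\log N)$.

Proposition \ref{prop:rough} gives $|\log Z^{(p)}|\lesssim1$. Now consider a block of kind (a). If $q=1$ then $Z_h=1$, so suppose $q>1$. Applying Lemma \ref{lem:T} with one prime of largest exponent left out, we have
\[
T\le2^{y+1}(w(q)/w^*)^\kappa.
\]
If $\prod_{p\mid h}((p-1)/4)\ge w^*$, then $w^*\xi\le(k+1)^2$ by \eqref{eq:xi}. If not, then since $2\le((p-1)/4)^\kappa$ for $p\ge4y+1$,
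\[
2^{\omega(h)}\le e^{O(y)}\prod_{p\mid h}\Bigl(\frac{p-1}4\Bigr)^\kappa\le e^{O(y)}(w^*)^\kappa.
\]
In either case Proposition \ref{prop:rough} gives $|\log Z_h|\lesssim e^{O(y)}w(P/r)^\kappa$.

The number of $h\mid r$ is $2^{\omega(r)}\le2^yr^\kappa\le2^yw(r)^\kappa$, and $w(r)w(P/r)\le N$. Proposition \ref{prop:identity} and \eqref{eq:stirling} now give $|E|\lesssim e^{O(y)}N^\kappa$, which proves the theorem.
\end{proof}

\section{Numbers with small exponents}\label{S:small}

A progression is \emph{coprime} if its first term is coprime to its common difference. If $I$ is coprime and $n$ is an M-number, then $N_p\le\lceil N/p\rceil\le N/(a_p+1)$, so every $\pi_p$ is positive.

\begin{theorem}\label{th:asymp}
Fix $0<\gamma<1$ and $\eps>0$. Let $n$ be an {\rm M}-number with all exponents at most $(\log N)^\gamma$, where $N=\tau(n)$, and let $I$ be a coprime progression of length $N$. Let $P$ be the product of the primes dividing $n$ but not the common difference, and let $r$ be the product of those $p\mid P$ with $a_p=p-1$. Then
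\begin{equation}\label{eq:asymp}
C(n,I)=\bigl(1+O(N^{\gamma-1+\eps})\bigr)\prod_{h\mid r}\Bigl(\frac{\varphi(h)N}r\Bigr)!\ \prod_{p\mid P/r}\pi_p
\prod_{\substack{s\mid P,\ s\nmid r\\ \omega(s)\ge2}}\Bigl(1-\prod_{p\mid s}\frac{a_p}{p-1}\Bigr)^{-1/2}.
\end{equation}
The implied constant depends only on $\gamma$ and $\eps$.
\end{theorem}

We begin with our variant of McCullagh's approximation. Its proof follows his expansion \cite{Mc} for the terms of low degree. For the others it adapts a Gaussian bound of Han and Niles-Weed \cite{HN}.

Let $J$ be the all-ones matrix and $\|A\|$ the operator norm. A \emph{line} of a matrix is a row or a column. For a line $z$, let $\beta(z)$ be the largest of three numbers: the greatest absolute value of an entry, the sum of the squares of the entries, and the absolute value of the sum of the entries.

\begin{lemma}\label{lem:per}
There is an absolute constant $c_0>0$ for which the following holds. Let $A$ be a real matrix of order $L$, and let $\Lambda\ge\max(2,\log L)$ and $\eta\ge1/L$ satisfy $\Lambda^9\eta\le c_0$. Suppose that
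\begin{enumerate}
\item $A$ has rank at most $\Lambda$, and $\|A\|\le1-1/\Lambda$;
\item $\beta(z)\le\eta$ for every line $z$ of $A$, and $\sum_z\beta(z)\le\Lambda$;
\item the sum of all entries of $A$ has absolute value at most $\eta$.
\end{enumerate}
Then
\[
\per(J+LA)=\bigl(1+O(\Lambda^6\eta)\bigr)\,L!\,\det(\Id-A^{\top}A)^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $j!\,f_j$ be the sum of $\prod_{i\le j}A(x_i,d_i)$ over all sequences of distinct rows $x_1,\dots,x_j$ and distinct columns $d_1,\dots,d_j$. Then
\[
F(\zeta):=\frac{\per(J+\zeta LA)}{L!}=\sum_{j=0}^L\lambda_jf_j\zeta^j,\qquad \lambda_j=\frac{L^j(L-j)!}{L!}.
\]
For $j\le\Lambda^3$ we have $\lambda_j=1+O(\Lambda^6\eta)$. Also put
\[
G(\zeta)=\det(\Id-\zeta^2A^\top A)^{-1/2}=\sum_{j\ge0}g_j\zeta^j,
\]
where $g_0=1$ and all $g_j\ge0$. Write $\theta=1-1/\Lambda$ and $\varrho=1+1/(2\Lambda)$, so that $\theta\varrho\le1-1/(2\Lambda)$.

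\emph{Terms of high degree.} Let $U=\sum_is_iu_iv_i^*$ be the singular value decomposition of a complex matrix of order $L$, with $s_1\ge s_2\ge\cdots$. Take independent standard complex Gaussians $\gamma_i$, and put $u=\sum\sqrt{s_i}\,\gamma_iu_i$ and $v=\sum\sqrt{s_i}\,\gamma_iv_i$. Wick's formula gives $\per U=\mathbb E\prod_xu(x)\prod_d\overline{v(d)}$. By the inequality of arithmetic and geometric means,
\[
\frac{L^L}{L!}|\per U|\le\frac1{L!}\,\mathbb E\Bigl(\sum_is_i|\gamma_i|^2\Bigr)^L=\sum_{m_1+\dots+m_L=L}\ \prod_is_i^{m_i}.
\]

Take $U=J/L+\zeta A$ with $|\zeta|=\varrho$. As $J$ has rank $1$, the numbers $s_2,s_3,\dots$ are at most $1-1/(2\Lambda)$, and at most $\Lambda$ of them are nonzero. Let $\mathbf e$ be the constant unit vector and $\alpha=\sqrt{\Lambda\eta/L}$. By (2) and (3), the vectors $A\mathbf e$ and $A^\top\mathbf e$ have length at most $\alpha$, and $|\mathbf e^\top A\mathbf e|\le\eta/L$. Splitting $U$ along $\mathbf e$ and its orthogonal complement, we get
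\[
s_1\le\left\|\begin{pmatrix}1+2\eta/L&2\alpha\\2\alpha&1-1/(2\Lambda)\end{pmatrix}\right\|\le1+\frac{2\eta}L+8\Lambda\alpha^2=1+O(1/L).
\]
Thus on $|\zeta|=\varrho$,
\[
|F(\zeta)|\le\max(1,s_1)^L\prod_{i\ge2}(1-s_i)^{-1}\ll(2\Lambda)^\Lambda.
\]
We also have $G(\varrho)\le(2\Lambda)^\Lambda$. Cauchy's estimates give
\begin{equation}\label{eq:tail}
\sum_{\Lambda^3<j\le L}|\lambda_jf_j|+\sum_{j>\Lambda^3}g_j\ll(2\Lambda)^{\Lambda+1}e^{-\Lambda^2/3}\ll e^{-\Lambda}\le\eta.
\end{equation}

\emph{Terms of low degree.} The sum of the signs of the permutations that fix a sequence is $1$ if its terms are distinct, and $0$ otherwise. Hence
\[
j!\,f_j=\sum_{\sigma,\sigma'\in S_j}\operatorname{sgn}(\sigma\sigma')\,t(\sigma,\sigma'),
\]
where $t(\sigma,\sigma')$ is the sum of $\prod_iA(x_i,d_i)$ over the sequences $(x_i)$ constant on the cycles of $\sigma$ and $(d_i)$ constant on the cycles of $\sigma'$. Form the bipartite multigraph on the cycles of $\sigma$ and of $\sigma'$ in which edge $i$ joins the two cycles containing $i$. Both the sign and $t$ are multiplicative over its components.

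On $2\ell$ labels there are $(2\ell-1)!$ pairs whose graph is connected with all degrees $2$. Each contributes $\tr((A^\top A)^\ell)$, and $\sum_{\ell\ge1}\zeta^{2\ell}\tr((A^\top A)^\ell)/(2\ell)=\log G(\zeta)$. By the exponential formula,
\begin{equation}\label{eq:factor}
\sum_jf_j\zeta^j=G(\zeta)\sum_jh_j\zeta^j
\end{equation}
as formal series. Here $h_0=1$, and $j!\,h_j$ is the contribution of the pairs in which every component has a vertex of degree other than $2$.

Consider such a pair, with $j\ge1$. Its edges split into $b\ge1$ paths, possibly closed, whose inner vertices have degree $2$ and whose ends do not. If $v$ vertices have degree at least $3$, then $3v\le2b$.

In $t(\sigma,\sigma')$, sum first over the indices at vertices of degree $1$ or $2$. We claim that a path of length $\ell$ gives a factor of size at most $4\theta^\ell$ times one number for each of its ends. This number is $\sqrt{\Lambda\eta}$ for an end of degree $1$, and $\sqrt{\beta(z)}$ for an end of higher degree whose index is the line $z$. For $\ell=1$ the factor is an entry, a line sum or the total sum, and the claim follows from (2) and (3). For $\ell\ge2$ it is a product of $\ell-2$ matrices $A$ or $A^\top$ placed between two vectors. Each vector is either a line $z$, of length at most $\sqrt{\beta(z)}$, or a vector of line sums, of length at most $\sqrt{\Lambda\eta}$. As $\theta\ge1/2$, the claim follows.

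Summing next over the index at a vertex of degree $D\ge3$ gives at most $\sum_z\beta(z)^{D/2}\le(\Lambda\eta)^{D/2}/\eta$. There are $2b$ ends in all, so
\[
|t(\sigma,\sigma')|\le(4\Lambda)^b\theta^j\eta^{b-v}.
\]

To count the pairs with given $j,b,v$, order and direct the paths. The pair is then determined by three things. The first is the list of labels along each path, for which there are $j!\binom{j-1}{b-1}$ choices. The second is the side on which each path starts, with $2^b$ choices. The third is the permutation that $\sigma$ and $\sigma'$ induce on the $2b$ ends, which has $v$ nontrivial cycles. Writing these cycles first, in any order, and marking where each stops, we see that there are at most $(2b)!\,4^b/v!$ such permutations. Each pair is described at least $b!$ times.

Now $(2b)!/(b!\,v!)\le4^bb^{b-v}$ and $\sum_j\binom{j-1}{b-1}\theta^j\le\Lambda^b$. Put $m=b-v$, so that $m\le b\le3m$. For small $c_0$ we obtain
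\[
\sum_{1\le j\le\Lambda^3}|h_j|\le\sum_{1\le b\le\Lambda^3}\ \sum_{0\le v\le2b/3}(128\Lambda^2)^b(b\eta)^{b-v}
\le\sum_{1\le m\le\Lambda^3}3m\,(3\cdot128^3\,m\Lambda^6\eta)^m\ll\Lambda^6\eta.
\]
With \eqref{eq:tail} and \eqref{eq:factor}, this gives
\[
F(1)=\sum_{i+j\le\Lambda^3}\lambda_{i+j}g_ih_j+O(\eta)=G(1)\bigl(1+O(\Lambda^6\eta)\bigr).\qedhere
\]
\end{proof}

We shall also use Lidskii's inequality \cite[Chapter III]{Bh}: the $\ell^1$ distance between the ordered lists of eigenvalues of two symmetric matrices is at most the trace norm of their difference. For positive semidefinite matrices, we pad these lists with zeros as needed.

\begin{proposition}\label{prop:fine}
Under the hypotheses of Theorem \ref{th:asymp}, every block satisfies
\[
Z=\bigl(1+O(N^{\gamma-1+o(1)})\bigr)\prod_{s\mid q,\ s>1}(1-\rho(s))^{-1/2},
\]
uniformly as $N\to\infty$.
\end{proposition}
\begin{proof}
Write $U\lessapprox V$ for $|U|\le VN^{o(1)}$, and put $\eta_0=N^{\gamma-1}$. Tight primes are at most $(\log N)^\gamma+1$, so $r\lessapprox1$ by Chebyshev's bound. Hence $\Theta\lessapprox1$ and $L=N^{1-o(1)}$.

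Let $j_0$ be the least integer with $j_0!\ge N$. Then $j_0\sim\log N/\log\log N$, and a product of $j_0$ distinct primes exceeds $N$. If $s\mid q$ and $\omega(s)\le j_0$, then $w(s)\lessapprox N^\gamma$. The number $R$ of such $s$ is at most $u^{-j_0}(1+u)^k$ for every $u\in(0,1)$, so $R\lessapprox1$. Call $s\mid q$ \emph{light} if $\omega(s)<j_0$, and \emph{heavy} otherwise. A row $x$ is light or heavy according as $(x,q)$ is.

\emph{The distribution of the rows.} Let $n_s$ be the number of $x\in X$ with $(x,q)=s$. Let $\nu(s)=\varphi(q/s)/q$, the distribution under which the primes $p\mid q$ divide $s$ independently with probabilities $1/p$. Express $n_s$ and $L\nu(s)$ by inclusion--exclusion over $t\mid q/s$, and truncate at $\omega(t)=j_0$. The Bonferroni inequalities and Lemma \ref{lem:count} give $|n_s-L\nu(s)|\le R(\Theta+2)$. Every heavy $s$ has a divisor with exactly $j_0$ prime factors, so also
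\[
\sum_{s\text{ heavy}}(n_s+L\nu(s))\le R(\Theta+2).
\]
In particular, the number $m$ of heavy rows is $\lessapprox1$.

Define the vector $u_s$ on $Y$ by $u_s(d)=B(s,d)-1/L$. It has sum $0$, and $\|u_s\|_1\le2$. By \eqref{eq:Kmax} we have $\|u_s\|_\infty\le(k+1)w(s)/L$, which is $\lessapprox\eta_0$ for light $s$. Further,
\[
\sum_{s\text{ heavy}}\nu(s)w(s)\le\sum_{\substack{t\mid q\\\omega(t)=j_0}}\frac{w(t)}t\prod_{p\mid q/t}\Bigl(1+\frac{a_p}p\Bigr)\lessapprox RT\eta_0\lessapprox\eta_0.
\]
Put $\epsilon_s=n_s-L\nu(s)$ for light $s$, and $\epsilon_s=-L\nu(s)$ for heavy $s$. We have shown that
\begin{equation}\label{eq:types}
\sum_{s\mid q}|\epsilon_s|\lessapprox1,\qquad\sum_{s\mid q}|\epsilon_s|\,\|u_s\|_\infty\lessapprox\eta_0.
\end{equation}

Under $\nu$, the $c_p(s)$ are independent with mean $0$ and mean square $p-1$. Therefore
\[
\sum_{s\mid q}L\nu(s)u_s=0,\qquad \Gamma:=\sum_{s\mid q}L\nu(s)u_su_s^\top=\frac1L\sum_{t\mid q,\ t>1}\frac{\chi_t\chi_t^\top}{\varphi(t)}.
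\]
By orthogonality, the nonzero eigenvalues of $\Gamma$ are the numbers $\rho(t)$ with $t\mid q$, $t>1$. Each is at most $1-1/(2\log N)$, and their sum is $T-1\lessapprox1$.

\emph{The light rows.} Let $A_0$ be the matrix with one row $u_{(x,q)}$ for each light $x$. Its vector of column sums is $\sum_s\epsilon_su_s$. By \eqref{eq:types}, this vector has $\ell^1$ norm $\lessapprox1$ and $\ell^\infty$ norm $\lessapprox\eta_0$. As the entries of $A_0$ are at least $-1/L$, every line of $A_0$ has $\ell^1$ norm at most $3$. Also
\[
A_0^\top A_0-\Gamma=\sum_s\epsilon_su_su_s^\top
\]
has trace norm at most $2\sum_s|\epsilon_s|\,\|u_s\|_\infty\lessapprox\eta_0$.

Delete any $m$ columns of $A_0$ and multiply by $L/L'$, where $L'=L-m$. Call the resulting square matrix $A$. The corresponding submatrix of $K$ is $J+L'A$. We check that Lemma \ref{lem:per} applies to it with $\Lambda\lessapprox1$ and $\eta\lessapprox\eta_0$.

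The rank of $A$ is at most $R$. Deleting a column changes $A_0A_0^\top$ in trace norm by the squared length of that column, which is $\lessapprox\eta_0$. The rescaling multiplies eigenvalues by $1+O(m/L)$. So by Lidskii's inequality, the eigenvalues of $A^\top A$ are within $\ell^1$ distance $\lessapprox\eta_0$ of those of $\Gamma$. This gives (1), and it also gives
\[
\log\det(\Id-A^\top A)-\sum_{s\mid q,\ s>1}\log(1-\rho(s))\lessapprox\eta_0.
\]
The rows of $A_0$ sum to $0$, so a row $x$ of $A$ has $\beta(x)\ll(m+1)\|u_{(x,q)}\|_\infty$. Each of these is $\lessapprox\eta_0$, and their sum is $\lessapprox1$ by Lemma \ref{lem:T}. A column $d$ has
\[
\beta(d)\ll\max_{s\text{ light}}|u_s(d)|+\Bigl|\sum_s\epsilon_su_s(d)\Bigr|.
\]
Each of these is $\lessapprox\eta_0$, and their sum is $\ll R+\sum_s|\epsilon_s|\lessapprox1$. This gives (2). The total sum of $A$ is $-L/L'$ times the sum of the $m$ deleted column sums, which gives (3). Thus, whichever columns were deleted,
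\begin{equation}\label{eq:minor}
\per(J+L'A)=\bigl(1+O(\eta_0N^{o(1)})\bigr)\,L'!\prod_{s\mid q,\ s>1}(1-\rho(s))^{-1/2}.
\end{equation}

\emph{The heavy rows.} Let each heavy row $x$ independently choose a column $d$ with probability $B(x,d)$. Two distinct rows $x,x'$ make the same choice with probability
\[
\frac1L\prod_{p\mid q}\Bigl(1+\frac{a_pc_p(x)c_p(x')}{(p-1)^2}\Bigr)\le\frac{(k+1)\,w((x,x',q))}L.
\]
The number $(x,x',q)$ is coprime to the common difference and divides two terms of $I$. So it is less than $N$, and hence light. The $m$ choices are therefore distinct with probability $1-O(\eta_0N^{o(1)})$.

Expand $\per K$ along the heavy rows. It equals $L^m$ times this probability times a weighted average of the permanents \eqref{eq:minor}. Since $L^mL'!=(1+O(m^2/L))L!$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asymp}]
Insert Proposition \ref{prop:fine} into Proposition \ref{prop:identity}. There are at most $r+k\le N^{o(1)}$ blocks, so the total relative error is $O(N^{\gamma-1+\eps})$. Since $n$ is an M-number, $L_h=\varphi(h)N/r$, and $\rho(hs)=\rho(s)$ for $h\mid r$ and $s\mid P/r$. So $\prod_hZ_h$ supplies a factor $(1-\rho(s))^{-1/2}$ for each $s\mid P$ with $s\nmid r$. Dividing by the $Z^{(p)}$ removes the factors with $s$ prime.
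\end{proof}

\begin{corollary}
For each $\eps>0$, formula \eqref{eq:sqfree} holds for all squarefree $n$. Further, \eqref{eq:asymp} holds with relative error $O_\eps(N^{-1+\eps})$ for all matchable $n$ outside a set of asymptotic density $0$.
\end{corollary}
\begin{proof}
We may assume $\eps<1$. Apply Theorem \ref{th:asymp} with both parameters equal to $\eps/2$. For squarefree $n$ we have $r\in\{1,2\}$, and when $r=2$ we have $(N/2)!^2=N!\,\pi_2$. This gives \eqref{eq:sqfree}.

The integers with an exponent exceeding $a$ have upper density at most $\sum_pp^{-a-1}$, which tends to $0$ as $a\to\infty$. The integers with $\tau(n)$ below a fixed bound have density $0$. So almost all $n$ have every exponent at most $(\log\tau(n))^{\eps/2}$. Finally, the matchable numbers that are not M-numbers have density $0$ by \cite{MP}.
\end{proof}

\section{Numbers with many tight primes}\label{S:sharp}

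The numbers $M_y=\prod_{p\le y}p^{p-1}$ mark the limits of both theorems.

\begin{proposition}
For $n=M_y$ and $I=[1,N]$, the number $E$ in Theorem \ref{th:all} is $N^{(\log2+o(1))/\log\log N}$ as $y\to\infty$.
\end{proposition}
\begin{proof}
Here every prime is tight, $N=r=\prod_{p\le y}p$, and $C(n,I)=\prod_{h\mid r}\varphi(h)!$. By \eqref{eq:stirling},
\[
2^k-O(\log^2N)\le E\le2^k\log(eN)+O(\log^2N).
\]
The prime number theorem gives $k\sim\log N/\log\log N$.
\end{proof}

\begin{proposition}
If exponents as large as $(1+o(1))\log N$ are allowed, then \eqref{eq:asymp} is false, even for intervals and even with relative error $o(1)$.
\end{proposition}
\begin{proof}
Take $n=M_y/3$ with $y\to\infty$. Its exponents are less than $y$, and $y\sim\log N$. Every prime of $n$ other than $3$ is tight, and $N=2r$. Compare $I=[1,2r]$ with $I'=[0,2r-1]$. Their sets $X_h$ agree except when $h=1$, where $\{r,2r\}$ is replaced by $\{0,r\}$. Since $Y_1=\{1,3\}$, we have $C(n,I)=2C(n,I')$.

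On the right side of \eqref{eq:asymp}, only $\pi_3$ depends on the interval. With $u=\lfloor N/3\rfloor$, the two values of $N_3$ are $u$ and $u+1$. So the ratio of the two main terms is $(N-u)/(N/2-u)$, which tends to $4$ rather than $2$.
\end{proof}

We do not know whether \eqref{eq:asymp} holds with relative error $o(1)$ whenever the largest exponent is $o(\log N)$.

\end{document}
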